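\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,paralist,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\CMT}{\operatorname{CMT}}
\newcommand{\arc}[1]{\llbracket 0,#1\rrbracket}

\title{\bf A random walk proof that the minimum spanning tree\\ converges to the Brownian parabolic tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

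\begin{document}
\maketitle

\begin{abstract}
Broutin and Marckert identified the scaling limit of the minimum spanning tree of the complete graph as a tree built from the convex minorants of a Brownian motion with parabolic drift. We give a short proof of their theorem, for the pointed Gromov--Hausdorff--Prokhorov topology. It rests on an exact identity: for every $n$, the minimum spanning tree is already the convex minorant tree of a walk with independent exponential steps. The other inputs are classical facts about random walks, Brownian motion and uniform trees. We use no limit theorem for random graphs or coalescents, and we do not assume that the minimum spanning tree has a scaling limit.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Give i.i.d.\ uniform weights to the edges of the complete graph on $\{1,\dots,n\}$, and let $M_n$ be the spanning tree of least total weight. Write $d_n$ for its graph distance and $\mu_n$ for the counting measure on its vertices, and root it at $\rho_n=1$.

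Let $X_s=W_s-s^2/2$, where $W$ is a standard Brownian motion, and let $\bU$ be an independent sequence of i.i.d.\ uniform variables on $[0,1]$. From these, Broutin and Marckert \cite{BM23} define a function $d$ on $\R_+^2$, which we recall in Section~\ref{sec:cmt}. Their \emph{Brownian parabolic tree} is $\CMT(X,\bU)=(\sM,d,\mu,\rho)$. Here $\sM$ is the completion of $\R_+/\{d=0\}$, the root $\rho$ is the image of $0$, and $\mu$ is the weak limit as $t\to\infty$ of the image $\nu_t$ of the uniform law on $[0,t]$. We prove their main theorem \cite[Theorem~1.1]{BM23}, together with the facts needed for its statement to make sense.

\begin{thm}[Broutin and Marckert]\label{thm:main}
Almost surely, $d$ is a finite pseudo-metric on $\R_+$, the space $\sM$ is compact, and $\nu_t$ converges weakly. Moreover,
\[(M_n,n^{-1/3}d_n,n^{-1}\mu_n,\rho_n)\xrightarrow[n\to\infty]{}\CMT(X,\bU)\]
in distribution for the pointed Gromov--Hausdorff--Prokhorov (GHP) topology.
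\end{thm}

Prim's algorithm builds $M_n$ from the root by repeatedly adding the lightest edge that leaves the current tree. We rename the vertices $0,1,\dots,n-1$ in the order in which it finds them, and let $j_k<k$ be the parent of $k$. The proof is based on the following description of these parents.

\begin{thm}\label{thm:exact}
There are i.i.d.\ standard exponential variables $E_1,\dots,E_{n-1}$, which are functions of the weights, with the following property. Put
\[S_k=\sum_{i=1}^k\frac{E_i}{n-i},\qquad 0\le k<n,\]
and let $\ell_k$ be the last integer before $k$ at which $S$ touches its least concave majorant on $[0,k]$. Given $S$, the parents $j_1,\dots,j_{n-1}$ are independent, and $j_k$ is uniform on $\{\ell_k,\dots,k-1\}$.
\end{thm}

\subsection{History and related results}

\noindent\textsc{About the earlier proof.}
Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} proved that $M_n$ has a scaling limit, using the continuum limit of critical random graphs \cite{ABG} and the diameter estimates of \cite{ABR}. The identification of that limit in \cite{BM23} has three parts. First, the tree of a Brownian excursion is shown to be the continuum random tree, by inverting the cut-tree transform. Next, $\sM$ is shown to be compact and $\mu$ is constructed, by estimates in the continuum. Finally, the merges and the surplus edges of the random graph process are coupled with their limits, starting from the two-parameter invariance principle of \cite{BM16}, and GHP tightness is taken from \cite{ABGM}.

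Here cut trees and surplus edges do not appear, and Donsker's theorem replaces the invariance principle. Tightness is proved directly, and compactness and the mass measure are inherited from the discrete tree. The convergence theorem of \cite{ABGM} is therefore a consequence of the argument. We do not address the further results of \cite{BM23}, on Hausdorff dimension, graphs with fixed surplus and coalescent dynamics.

\medskip
\noindent\textsc{About the encoding.}
The use of Prim's order comes from \cite{BM16}, and the uniformity of $j_k$ in an interval is observed in \cite[Lemma~1.6]{BM23}. The $S_k$ are distributed as the order statistics of $n-1$ exponential variables. Such variables encode the \emph{sizes} of the clusters of the multiplicative coalescent in the work of Limic \cite{Limic} and of Martin and R\'ath \cite{MR}; see also Armend\'ariz \cite{Arm}. Theorem~\ref{thm:exact}, which we have not seen stated, is a counterpart of these encodings for the tree itself. The intervals $[\ell_k,k]$ also occur as the bases of the ``boxes'' of Addario-Berry, Griffiths and Kang \cite{AGK}.

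\medskip
\noindent\textsc{About other borrowed ideas.}
Distances are recovered from sums of square roots of masses in \cite{ADG,BM23}. Cutting the late growth of $M_n$ into subcritical layers is the strategy of \cite{ABR}. The urn argument for the mass, and the use of the same uniform variable for corresponding discrete and continuous merges, are adapted from \cite{BM23}. The rotation argument of Section~\ref{sec:early} goes back to Spitzer \cite{Spitzer}, and the independence of the pieces of a walk under its majorant is treated in \cite{AP}.

\subsection{Intuition and techniques}

Theorem~\ref{thm:exact} says that $M_n$ and $\sM$ come from one construction, applied to two paths that are close after rescaling. What remains to be explained is why the graph distance becomes the sum of square roots that defines $d$.

During its first $O(n^{2/3})$ steps, $nS$ is contiguous to a walk with i.i.d.\ steps. For that walk, a face of length $m$ of the majorant carries exactly a uniform tree on $m$ vertices. Crossing this tree takes about $\sqrt{\pi m/2}$ steps on average, with variance at most $2m$. Each round of the recursive construction halves the expected total length of the faces that a path crosses. After $k$ rounds, the length of the path is thus $\sum\sqrt{\pi m/2}$, up to an error of order $2^{-k/2}n^{1/3}$.

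The later vertices affect neither the shape nor the distribution of mass. Both facts follow from a single maximal inequality for $S$.

\subsection{Organization of the paper}

Section~\ref{sec:notation} lists the results we quote, and Section~\ref{sec:cmt} recalls the construction. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}. Sections~\ref{sec:early} and~\ref{sec:late} treat the early and the late vertices, and Section~\ref{sec:limit} passes to the limit.

\section{Notation and classical facts}\label{sec:notation}

Throughout, $N=n^{2/3}$. We write $|F|$ for the length of an interval $F$, $\|\cdot\|$ for the supremum norm, and $o_{\bP}(1)$ for a term that tends to $0$ in probability as $n\to\infty$. A family $Y_{n,r}$ is \emph{negligible} if $\lim_{r\to\infty}\limsup_{n\to\infty}\bP(|Y_{n,r}|>\epsilon)=0$ for every $\epsilon>0$. Besides textbook tools, we use three facts.

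\begin{compactenum}[(F1)]
\item For fixed $x>0$, almost surely, the times at which $W$ touches its convex minorant on $[0,x]$ accumulate at $0$, at $x$ and nowhere else, and the slopes of the minorant between consecutive such times are distinct \cite{Gro,PR}. By the Cameron--Martin theorem, the same holds for $X$.

\item Suppose that a walk has $m$ exchangeable increments, and that almost surely no two subsets of them have the same mean. The times at which it touches its concave majorant cut $[0,m]$ into intervals whose lengths are distributed as the cycle lengths of a uniform permutation \cite{Goldie,AP}. In particular, the expected number of intervals of length $r\le m$ is $1/r$.

\item In a uniform labelled tree on $m$ vertices, the number $\Lambda$ of vertices on the path between two independent uniform vertices satisfies $\bP(\Lambda>r)=\prod_{i=1}^r(1-i/m)$ \cite{MM}. Hence $\bE[\Lambda^2]\le 2m$ and $\bE[\Lambda]=\sqrt{\pi m/2}+O(1)$ \cite[\S1.2.11.3]{Knuth}. The expected diameter is $O(\sqrt m)$ \cite{ADJ}. The largest distance from a vertex to a set of $r$ independent uniform vertices, divided by $\sqrt m$, is negligible as $m\to\infty$ and then $r\to\infty$, because the tree converges to the continuum random tree, whose mass measure has full support \cite{Ald91,Ald93}.
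\end{compactenum}

\section{Recursive convex minorants and their trees}\label{sec:cmt}

We state the construction of \cite[Section~3]{BM23} in a form that covers walks as well.

\subsection{Faces, marks and generations}

Let $f$ be a continuous function on $\R_+$, or a function on $\{0,\dots,m\}$. For $x$ in its domain, let $c_x$ be the greatest convex minorant of $f$ on $[0,x]$, and let $\cV_x$ be the set of points of the domain where $c_x=f$. The \emph{faces of $x$} are the closures of the components of $[0,x]\setminus\cV_x$. On either side of a point $t\in\cV_x$, the function $c_x$ is the convex minorant of the corresponding piece of $f$. Since also $c_x\le c_y\le f$ on $[0,y]$ for $y\le x$, we have
\begin{equation}\label{eq:restrict}
\cV_y\cap[0,t]=\cV_x\cap[0,t]\qquad\text{whenever } t\in\cV_x\text{ and }t\le y\le x.
\end{equation}
In particular a face $[a,b]$ of any point is the last face of $b$.

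Suppose that every face $F=[a,b]$ has a \emph{mark} $j(F)\in[a,b)$ in the domain of $f$. The \emph{gap} of $F$ is the open interval $(j(F),b)$. By \eqref{eq:restrict}, $a\in\cV_{j(F)}$. The \emph{children} of $F$ are the faces of $j(F)$ that lie in $[a,j(F)]$. Let $\cF_1(x)$ be the set of faces of $x$, let $\cF_{k+1}(x)$ be the set of children of members of $\cF_k(x)$, and put $\cF(x)=\bigcup_k\cF_k(x)$. By \eqref{eq:restrict},
\begin{equation}\label{eq:families}
\cF(t)=\{G\in\cF(x):G\subseteq[0,t]\}\ \text{ for }t\in\cV_x,\qquad\text{and}\qquad \cF(\max F)=\cF(j(F))\cup\{F\}.
\end{equation}
Let $\arc x$ be the closed set obtained from $[0,x]$ by removing the gaps of all the members of $\cF(x)$, and define
\[x\wedge y=\max\big(\arc x\cap\arc y\big),\qquad D_{x,k}(z)=\sqrt{\pi/2}\sum_{F\in\cF_k(x),\,F\subseteq[0,z]}|F|^{1/2}.\]

For a walk $S$ we always take $f=-S$, so that faces refer to concave majorants. The faces are then the intervals $[\ell_k,k]$, and the marks $j_k=j([\ell_k,k])$ are the parents in a tree rooted at $0$. We count each vertex among its own ancestors. By \eqref{eq:families} and induction, the non-zero ancestors of $x$ are the right endpoints of the members of $\cF(x)$. Thus $\arc x$ is the set of ancestors of $x$, and $x\wedge y$ is the last common ancestor of $x$ and $y$.

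\subsection{The Brownian parabolic tree}

Now take $f=X$. Call $x>0$ \emph{regular} if it has the properties in (F1). Almost surely, all positive rationals and Lebesgue-almost all points are regular. Let $\sL=\bigcup_x\cV_x\cap(0,x)$. By \eqref{eq:restrict}, this union can be restricted to rational $x$, and no $\cV_x$ accumulates in $(0,x)$. So $\sL$ is countable, each of its points is the right endpoint of a face, and the faces of any $x$ form a sequence of adjacent intervals covering $(0,x)$.

Call a face \emph{proper} if its right endpoint is in $\sL$. Given $X$, the proper faces receive independent uniform marks, obtained from distinct entries of $\bU$. The rule that assigns the entries does not affect the law of the result. Almost surely, all these marks are regular. Any other face $[a,b]$ receives the mark $a$, and has no children. Define
\begin{gather*}
L(F)=\limsup_{k\to\infty}\sqrt{\pi/2}\sum_{G}|G|^{1/2},\qquad H(x)=\sum_{F\in\cF_1(x)}L(F),\\
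d(x,y)=H(x)+H(y)-2H(x\wedge y),
\end{gather*}
where $G$ runs over the descendants of $F$ that are $k$ generations below it. We shall see that the upper limit is a limit and that $H$ is finite. Since only proper faces contribute to $H$,
\begin{equation}\label{eq:Hsup}
H(x)=\sup\{H(t):t\in\cV_x\cap(\sL\cup\{0\})\}.
\end{equation}

\begin{rem}
The quantities $t_u$, $\xi_u$ and $m_u$ of \cite{BM23} are the left endpoint, the mark and the length of a face of generation $|u|$, and $H(x)$ is their $d(0,x)$. There the marks are indexed by the local minima of $X$. These are almost surely the points of $\sL$: a point of $\sL$ is a local minimum of $X_s+\lambda s$ for some rational $\lambda$, and a Brownian path rises faster than linearly on both sides of each local minimum. Our convention for the other faces reproduces the extension in \cite{BM23} from $\sL$ to all points, which is given by \eqref{eq:Hsup}.
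\end{rem}

The children of a proper face fill a uniform fraction of it. So for fixed $x$,
\begin{equation}\label{eq:halving}
\bE\sum_{F\in\cF_k(x)}|F|=2^{1-k}x .
\end{equation}
Taking $x$ rational, we see that, almost surely, lengths tend to $0$ along every infinite line of descent.

\begin{lem}\label{lem:restriction}
Almost surely, for all $x\ge0$ and $z\in\arc x$,
\[\cF(z)=\{G\in\cF(x):G\subseteq[0,z]\}\qquad\text{and}\qquad\arc z=\arc x\cap[0,z].\]
\end{lem}

\begin{proof}
The first identity implies the second, as $z$ lies in no gap of $\cF(x)$. Write $z\preceq x$ when $z\le x$ and the first identity holds. This relation is transitive. By \eqref{eq:families}, it holds when $z\in\cV_x$, and $j(F)\preceq\max F$.

Put $x_0=x$. As long as $z\notin\cV_{x_{i-1}}$, let $F_i=[a_i,b_i]$ be the face of $x_{i-1}$ with $a_i<z<b_i$, and put $x_i=j(F_i)$. By induction, $F_i\in\cF_i(x)$ and $z\le x_i\preceq x$. If this procedure stops, then $z\preceq x$. Otherwise $a_i\uparrow z$, where $a_i\preceq x$, and $a_i\in\cV_z$ by \eqref{eq:restrict}. Hence $\cF(x)$ and $\cF(z)$ have the same members inside each $[0,a_i]$. No face ends at $z$, because $\cV_z$ accumulates there. So again $z\preceq x$.
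\end{proof}

\section{The minimum spanning tree as a convex minorant tree}\label{sec:exact}

\subsection{Weights as slopes}

Let $w_1,w_2,\dots$ be distinct positive numbers, and let $w_0=\infty$. Write $w_{i:k}=\max(w_i,\dots,w_k)$, an empty maximum being $0$. Define
\begin{equation}\label{eq:defS}
S_k=\sum_{i=1}^k w_{i:k},\qquad \ell_k=\max\{i<k:w_i>w_k\},\qquad \Phi_k(p)=\sum_{i=0}^{k-1}(p-w_{i+1:k-1})_+ .
\end{equation}
The function $\Phi_k$ depends only on $w_1,\dots,w_{k-1}$, and is an increasing bijection of $\R_+$.

\begin{lem}\label{lem:slopes}
For every $k\ge1$:
\begin{compactenum}[i)]
\item $S_k-S_{k-1}=\Phi_k(w_k)$ and $\Phi_k'(w_k)=k-\ell_k$.
\item The concave majorant of $S$ on $[0,k]$ has slope $w_{i:k}$ on $[i-1,i]$, and its last face is $[\ell_k,k]$. In particular $w_k\le S_k/k$ and $w_{1:k}=\max_{i\le k}S_i/i$.
\item For every $p>0$ there is $a<k$ such that $\Phi_k(p)=(k-a)p-(S_{k-1}-S_a)$.
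\end{compactenum}
\end{lem}

\begin{proof}
\emph{i)} We have $w_{i+1:k}-w_{i+1:k-1}=(w_k-w_{i+1:k-1})_+$, and this is positive exactly when $i\ge\ell_k$.

\emph{ii)} The function $r\mapsto\sum_{1\le i\le r}w_{i:k}$ is concave and at least $S_r$. It equals $S_r$ exactly when $w_r>w_{r+1:k}$, that is, at $0$, at $k$, and where its slope changes. So it is the least concave majorant.

\emph{iii)} Let $a$ be the least $i$ with $w_{i+1:k-1}<p$. By \emph{ii)}, $a\in\cV_{k-1}$, and so $\sum_{i=a}^{k-1}w_{i+1:k-1}=S_{k-1}-S_a$.
\end{proof}

\subsection{Running Prim's algorithm: Proof of Theorem~\ref{thm:exact}}

Only the order of the edge weights matters, so from now on we take them to be standard exponential. Let $w_k$ be the weight of the edge $\{j_k,k\}$, chosen at step $k$, and use the notation \eqref{eq:defS}. Before step $k$, an edge from $i<k$ to an unexplored vertex has been passed over at steps $i+1,\dots,k-1$, and nothing else is known about it. By lack of memory:
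\begin{quote}
$(\star)$ Given the first $k-1$ steps, the edges that touch the $n-k$ unexplored vertices have independent weights. Those to an explored vertex $i$ are $w_{i+1:k-1}$ plus a standard exponential variable. The others are standard exponential.
\end{quote}
Hence, given the past, $w_k>p$ with probability $\exp(-(n-k)\Phi_k(p))$. It follows that
\[E_k:=(n-k)\Phi_k(w_k)=(n-k)(S_k-S_{k-1})\]
is standard exponential and independent of the past. At level $p$, the edges from $i$ have total hazard rate $n-k$ if $w_{i+1:k-1}<p$, and $0$ otherwise. So, given the past and $w_k$, the parent $j_k$ is uniform on $\{\ell_k,\dots,k-1\}$. By Lemma~\ref{lem:slopes}, $\ell_k$ is the function of $E_1,\dots,E_k$ described in the theorem. Multiplying these conditional laws over $k$ completes the proof.\qed

\section{The early vertices}\label{sec:early}

Let $\bQ$ be the law of a walk with i.i.d.\ standard exponential increments and independent uniform marks. The walk $nS$ has the same faces as $S$, and its $k$-th increment has rate $1-k/n$. For $K\le n/4$, the density of its first $K$ increments with respect to $\bQ$ has second moment
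\[\prod_{k=1}^K\frac{(1-k/n)^2}{1-2k/n}\le e^{2K^3/n^2}.\]
By the Cauchy--Schwarz inequality, if an event $B$ depends only on the marked walk up to time $K$ and on independent variables, then
\begin{equation}\label{eq:contiguity}
\bP(B)\le e^{(K/N)^3}\,\bQ(B)^{1/2}.
\end{equation}

\subsection{A branching process of faces}

A \emph{standard face} of length $m$ is a walk $(S_k)_{k\le m}$ with independent uniform marks, whose increments $(\xi_1,\dots,\xi_m)$ are uniform on the simplex $\{\xi_i>0,\ \sum\xi_i=m\}$, conditioned on $S_k<k$ for $0<k<m$.

\begin{lem}\label{lem:standard}
\begin{compactenum}[i)]
\item In a standard face, the tree on $\{0,\dots,m-1\}$ is, up to relabelling, a uniform labelled tree with a uniform root, and $j_m$ is an independent uniform vertex.
\item In a standard face, the expected number of children of $[0,m]$ of length $r$ is at most $1/r$.
\item Under $\bQ$, given $\cF_1(K),\dots,\cF_k(K)$, the pieces of the marked walk over the members of $\cF_k(K)$ are, after translation and vertical scaling, independent standard faces.
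\end{compactenum}
\end{lem}

\begin{proof}
\emph{i)} By Lemma~\ref{lem:slopes}, the map $(w_k)_{k<m}\mapsto(\xi_k)_{k<m}$ is, up to null sets, a piecewise linear bijection from $(0,1)^{m-1}$ onto the set of allowed increments. Its Jacobian matrix is triangular, with determinant $\prod_{k<m}(k-\ell_k)$. This cancels the probability of any given choice of parents. So $(w_k,j_k)_{k<m}$ has constant density on the set where $w\in(0,1)^{m-1}$ and $\ell_k\le j_k<k$ for all $k$.

The condition $\ell_k\le j_k$ says that $w_i<w_k$ whenever $j_k<i<k$. It holds for all $k$ exactly when the weighted tree is labelled in Prim's order. A uniform rooted labelled tree with i.i.d.\ uniform weights, once relabelled in Prim's order, has constant density on the same set, because each element comes from $m!$ labellings. Finally $\ell_m=0$, so $j_m$ is uniform.

\emph{ii)} For almost every point of the simplex, exactly one cyclic rotation satisfies the conditioning: the one that starts at the maximum of $S_k-k$. Hence, with $j=j_m$, the vector $(\xi_{j+1},\dots,\xi_m,\xi_1,\dots,\xi_j)$ is uniform on the simplex. The rotated walk is highest above its chord at time $m-j$, so it touches its majorant there. Its faces to the right of $m-j$ are therefore translates of the children of $[0,m]$. Now apply (F2).

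\emph{iii)} Generate the marks from i.i.d.\ uniform variables attached to the right endpoints of the faces. Fix possible values of the first $k$ generations, the last of which consists of intervals $[a_i,b_i]$. These values prescribe the marks of the earlier generations. Neither these marks nor $K$ lie in any $(a_i,b_i)$, and no face of an earlier generation ends in any $(a_i,b_i]$.

So the values occur if and only if two things happen. First, the walk stays strictly below its chord inside each $[a_i,b_i]$. Second, an event occurs that depends only on the sums $S_{b_i}-S_{a_i}$ and on the increments and uniform variables indexed outside $\bigcup_i(a_i,b_i]$. The claim follows because a vector of i.i.d.\ exponential variables, divided by its sum, is uniform on a simplex and independent of that sum.
\end{proof}

On average, the children of a face fill at most half of it. Also $\sum_{r\le m}r^{1/4}/r\le4m^{1/4}$. So (F2), Lemma~\ref{lem:standard} and induction give
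\begin{equation}\label{eq:moments}
\bE_\bQ\sum_{F\in\cF_k(K)}|F|\le2^{1-k}K,\qquad \bE_\bQ\sum_{F\in\cF_k(K)}|F|^{1/4}\le4^kK^{1/4}.
\end{equation}

\subsection{Distances and coverings}

Let $\Gamma_K(z)$ be the number of ancestors of $K$ in $(0,z]$. It is also the number of members of $\cF(K)$ inside $[0,z]$.

\begin{prop}\label{pro:sqrt}
There is a constant $C$ such that, for all $K,k\ge1$,
\[\bE_\bQ\|\Gamma_K-D_{K,k}\|\le6\cdot2^{-k/2}K^{1/2}+C4^kK^{1/4}.\]
\end{prop}

\begin{proof}
For $F\in\cF_k(K)$, let $\Lambda(F)$ count $F$ and all its descendants. This is the number of vertices on the path from $\min F$ to $j(F)$. By Lemma~\ref{lem:standard}, given $\cF_k(K)$, these variables are independent and distributed as in (F3) with $m=|F|$. Let $\bar\Lambda(F)=\sqrt{\pi|F|/2}+O(1)$ be their conditional means. At most one member of $\cF_k(K)$ has $z$ in its interior, so
\[|\Gamma_K(z)-D_{K,k}(z)|\le\Big|\sum_{F\subseteq[0,z]}\big(\Lambda(F)-\bar\Lambda(F)\big)\Big|+\max_F\Lambda(F)+O(1)\sum_{i\le k}\#\cF_i(K),\]
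where $F$ ranges over $\cF_k(K)$. By \eqref{eq:moments}, $\bE_\bQ\sum_F\Lambda(F)^2\le4\cdot2^{-k}K$. Doob's $L^2$ inequality then bounds the expected supremum of the first term by $4\cdot2^{-k/2}K^{1/2}$. The second term has mean at most $2\cdot2^{-k/2}K^{1/2}$. Since faces have length at least $1$, the second bound in \eqref{eq:moments} controls the third term.
\end{proof}

Let $\zeta_0=0$, and let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ standard exponential variables, independent of everything else. They give sample vertices $\zeta_i^n=\min(\lfloor\zeta_iN\rfloor,n-1)$ of $M_n$.

\begin{prop}\label{pro:cover}
For fixed $T\ge1$, the variable $N^{-1/2}\max_{v\le TN}\min_{i\le r}d_n(v,\zeta_i^n)$ is negligible as $n\to\infty$ and then $r\to\infty$.
\end{prop}

\begin{proof}
Put $K=\lfloor TN\rfloor+1$, and use only the sample vertices below $K$. By \eqref{eq:contiguity}, we may work under $\bQ$. The tree on $\{0,\dots,K-1\}$ is a chain of uniform trees, one on $\{a,\dots,b-1\}$ for each face $[a,b]$ of $K$.

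Call a face long if its length exceeds $\delta N$. By (F2) and (F3), the other faces have expected total length at most $\delta N$, and the sum over their trees of the diameter plus one has mean $O(\sum_{m\le\delta N}m^{-1/2})=O(\sqrt{\delta N})$. So given $\epsilon>0$, we can choose $\delta$ such that, with probability at least $1-\epsilon$, there is a long face and every vertex is within distance $\epsilon\sqrt N$ of the tree of a long face.

There are at most $2T/\delta$ long faces. For $i\ge1$, the vertex $\zeta_i^n$ equals any given $v<K$ with probability at least $c/N$, where $c=c(T)>0$. So for each long face, we can extract from the sample a Binomial$(r,c\delta)$ number of independent uniform vertices of its tree. The last part of (F3) concludes the proof.
\end{proof}

\section{The late vertices}\label{sec:late}

We show that the vertices found after time $TN$, for large $T$, add little height and move little mass.

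\begin{prop}\label{pro:height}
The variable $\Delta_{n,T}=N^{-1/2}\max_v\min_{v'\le TN}d_n(v,v')$ is negligible as $n\to\infty$ and then $T\to\infty$.
\end{prop}

\begin{prop}\label{pro:mass}
Fix $T\ge1$ and put $K=\lfloor TN\rfloor+1$. For each $n$, let $g:\{0,\dots,n-1\}\to[0,1]$ satisfy $g(k)=g(j_k)$ for $k\ge K$. Suppose that its values below $K$ are determined by $(j_k)_{k<K}$ and $(\zeta_i)$. Let $\bar g_k=k^{-1}\sum_{v<k}g(v)$. Then $\max_{RN\le k\le n}|\bar g_k-\bar g_n|$ is negligible as $n\to\infty$ and then $R\to\infty$.
\end{prop}

\subsection{The position of the walk}

For $A\ge2$, let $\cE_A$ be the event that
\[\Big|S_k-\log\frac n{n-k}\Big|\le An^{-4/3}(k+N)\qquad\text{for all }k\le n-N.\]

\begin{lem}\label{lem:walk}
For all $n$, we have $\bP(\cE_A^c)\le6/(A-1)^2$.
\end{lem}

\begin{proof}
In this range, $0\le\bE S_k-\log\frac n{n-k}\le\frac1{n-k}-\frac1n\le kn^{-5/3}$. The H\'ajek--R\'enyi inequality \cite{HR} states that $\bP(\max_kc_k|S_k-\bE S_k|\ge\alpha)\le\alpha^{-2}\sum_kc_k^2\operatorname{Var}(S_k-S_{k-1})$ for positive non-increasing $c_k$. With $c_k=n^{4/3}/(k+N)$, the sum is
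\[\sum_{1\le k\le n-N}\frac{n^{8/3}}{(k+N)^2(n-k)^2}\le2N\sum_{1\le k\le n-N}\Big(\frac1{(k+N)^2}+\frac1{(n-k)^2}\Big)\le6.\qedhere\]
\end{proof}

It is therefore enough to prove both propositions on the event $\cE_A$, for fixed $A$.

\subsection{Subcritical layers: Proof of Proposition~\ref{pro:height}}

We need the following form of the usual comparison with a branching process.

\begin{lem}\label{lem:arm}
In a complete graph on $m$ vertices with standard exponential weights, keep the edges of weight at most $p$, where $mp\le c$. The probability $q_h$ that a given vertex starts a self-avoiding path of $h$ edges is at most $2c^{h/2}/(h+1)$.
\end{lem}

\begin{proof}
Remove the given vertex, and let $Y$ count the vertices that start a path of $h$ edges in what remains. Then $\bE Y\le mq_h$, so Jensen's inequality gives $1-q_{h+1}=\bE e^{-pY}\ge e^{-cq_h}$. Since $1/(1-e^{-s})\ge1/s+1/2$, we get $1/q_{h+1}\ge1/(cq_h)+1/2$. Hence $2/q_h\ge\sum_{i=0}^hc^{-i}\ge(h+1)c^{-h/2}$.
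\end{proof}

Let $T\ge16A$, and put
\[t_i=(3/2)^iT,\qquad u_i=t_in^{-1/3},\qquad K_i=\lceil n(1-e^{-u_i})\rceil,\qquad i\ge0.\]
For large $n$ we have $N\le K_0\le\lceil TN\rceil$. \emph{Layer $i$} consists of the vertices $k\le n-N$ with $K_i\le k<K_{i+1}$. Only $O(\log n)$ layers are non-empty. Fix one of them, drop the index $i$, and put $p=e^{7u/8}/n$ and $h=\lceil\sqrt{N/t}\,\rceil$. Note that $An^{-1/3}\le u/16$ and $(n-K)p\le e^{-u/8}$.

The event $\cE_A$ has two consequences. First, since the logarithmic mean exceeds the geometric mean, every $k$ in the layer satisfies
\begin{equation}\label{eq:light}
w_k\le\frac{S_k}k\le\frac1{\sqrt{n(n-k)}}+2An^{-4/3}\le\frac{e^{3u/4}+u/8}n\le p.
\end{equation}
Second, $n(S_{K-1}-S_a)\ge K-1-a-Ku/4$ for all $a<K$. Since $K\le2nu$ and $nu^2\ge1$, Lemma~\ref{lem:slopes}~\emph{iii)} gives
\begin{equation}\label{eq:roots}
(n-K)\Phi_K(p)\le e^{-u}\big(K(e^{7u/8}-1)+1+Ku/4\big)\le1+\tfrac98Ku\le4nu^2.
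\end{equation}

Suppose that $\cE_A$ holds and that some vertex of the layer is at distance more than $h$ from $\{0,\dots,K-1\}$. Follow its ancestral line, and look at the graph just before step $K$. By \eqref{eq:light}, some unexplored vertex has an edge of weight at most $p$ to the explored set, and also starts a path of $h$ such edges among the unexplored vertices. By $(\star)$, for a given unexplored vertex these two events are conditionally independent, and the first has conditional probability at most $\Phi_K(p)$. Whether $(n-K)\Phi_K(p)\le4nu^2$ is known before step $K$. So by \eqref{eq:roots} and Lemma~\ref{lem:arm}, the situation we supposed has probability at most
\[4nu^2\cdot\frac2he^{-uh/16}\le8t^{5/2}e^{-\sqrt t/16}.\]
The sum of these bounds over the layers tends to $0$ as $T\to\infty$. The sum of the corresponding values of $h$ is at most $6\sqrt{N/T}+O(\log n)$.

Fewer than $N$ vertices $k>n-N$ remain. As $\bE S_{n-1}\le1+\log n$, with probability tending to one they all satisfy $w_k\le S_{n-1}/k\le n^{-5/6}$. By $(\star)$, the expected number of paths among them with five edges of weight at most $n^{-5/6}$ is at most $N^6n^{-25/6}=n^{-1/6}$. So with probability tending to one, they are all within distance $5$ of the earlier vertices.\qed

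\subsection{An urn: Proof of Proposition~\ref{pro:mass}}

Let $K=b_0<\dots<b_{s-1}$ be the indices $b\ge K$ such that $w_b=w_{K:b}$, and put $b_s=n$. These record times are functions of $S$. We have $\ell_{b_i}<K$, while $\ell_k\ge b_i$ for $b_i<k<b_{i+1}$. So all the vertices of $[b_i,b_{i+1})$ descend from $b_i$, and $g=g(j_{b_i})$ on this block.

We first show that the blocks are short on $\cE_A$. Let $\sigma(k)=k^{-1}\log\frac n{n-k}$. Its power series shows that $\sigma(k')-\sigma(k)\ge(k'-k)/(2n^2)$ for $k'\ge k$. By Lemma~\ref{lem:slopes}~\emph{ii)}, if $a<K$ is the left endpoint of the face of $k$ that contains $[K-1,K]$, then
\[\frac{S_k-S_a}{k-a}\le w_{K:k}\le\max_{K\le i\le k}\frac{S_i}i.\]
On $\cE_A$, by convexity of $k\mapsto\log\frac n{n-k}$, this gives
\[\sigma(k)-8An^{-4/3}\le w_{K:k}\le\sigma(k)+2An^{-4/3}\qquad\text{for }2K\le k\le n-N.\]
In this range, there is thus a record in $(k,k']$ whenever $k'-k>20AN$. Hence all blocks have length at most $CN$, for some $C=C(A,T)$.

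Now condition on $S$, in $\cE_A$, and reveal the parents in increasing order. With $\theta_i=1-b_i/b_{i+1}$,
\[\bar g_{b_{i+1}}-\bar g_{b_i}=\theta_i\big(g(j_{b_i})-\bar g_{b_i}\big).\]
Since $j_{b_i}$ is uniform on $[\ell_{b_i},b_i)$ and $\ell_{b_i}<K$, the conditional mean of this increment is at most $K\theta_i/b_i$ in absolute value. Its conditional variance is at most $\theta_i^2\le CN\theta_i/b_i$. The terms $\theta_i/b_i=1/b_i-1/b_{i+1}$ telescope. Starting from the last $b_i\le RN$, the total drift and the total variance are therefore $O(1/R)$, uniformly in $n$. As $\bar g_k$ is monotone between consecutive $b_i$, Doob's inequality concludes the proof.\qed

\section{Convergence to the Brownian parabolic tree}\label{sec:limit}

\subsection{A coupling of the faces}

Define $X^n(k/N)=(k-nS_k)/\sqrt N$, and interpolate linearly. Adding a linear function does not change faces, so the sequence $(X^n(k/N))_k$ has the faces of the walk $S$. Since
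\[nS_k-k=\sum_{i\le k}(E_i-1)+\sum_{i\le k}\frac{iE_i}{n-i},\]
Donsker's theorem and the law of large numbers give $X^n\to X$ in distribution, uniformly on compact sets. By Skorokhod's representation theorem, we may assume that this holds almost surely.

To couple the marks, enumerate the pairs of rationals $0<p_i<q_i$. Almost surely $p_i\notin\cV_{q_i}$, because the lower right derivative of $X$ at a fixed time is $-\infty$. Let $F_i$ be the face of $q_i$ that contains $p_i$. Let $F_i^n$ be the face $[a,b]$ of $\lfloor q_iN\rfloor$, for the walk, with $a<p_iN\le b$, when there is one. These two lists contain all the proper faces of $X$ and all the faces of the walk, respectively. In each list, a face $[a,b]$ that first appears at index $i$ receives the mark $a+U_i(b-a)$, rounded down for the walk. By Theorem~\ref{thm:exact}, this is a coupling of all the $M_n$ with $(X,\bU)$. If a proper face $F$ first appears at index $i$, we put $F^n=F_i^n$.

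\begin{lem}\label{lem:coupling}
Almost surely, the following holds.
\begin{compactenum}[i)]
\item For every proper face $F$, the endpoints and the mark of $F^n$, divided by $N$, converge to those of $F$.
\item If $x$ is regular, $x_n/N\to x$ and $F\in\cF_k(x)$, then $F^n\in\cF_k(x_n)$ for all large $n$.
\end{compactenum}
\end{lem}

\begin{proof}
Let $x$ be regular, let $[a,b]$ be a face of $x$, and let $a<p<b$. We claim that if $x_n/N\to x$, and $[Na_n,Nb_n]$ is a face of $x_n$ that contains $pN$, then $(a_n,b_n)\to(a,b)$. Subtract the same affine function from $X$ and $X^n$, so that $X$ vanishes at $a$ and $b$. By regularity, $b<x$, and $X$ is now positive elsewhere on $[0,x]$. Write $p=\theta_na_n+(1-\theta_n)b_n$. The minorant of $X^n$ lies below its chord over $[a,b]$, so
\[\theta_nX^n(a_n)+(1-\theta_n)X^n(b_n)\le o(1).\]
Any limit point $(\theta,a',b')$ thus satisfies $\theta X_{a'}+(1-\theta)X_{b'}\le0$. Since $X_p>0$, we have $0<\theta<1$, and then $(a',b')=(a,b)$. This proves the claim.

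\emph{i)} By the claim, $F_i^n/N\to F_i$ for every $i$. So if $F$ first appears at index $i$, then so does $F^n$ for large $n$, and both marks use $U_i$.

\emph{ii)} Let $k=1$, and let $i$ be the first index of $F$. Both $F^n$ and the face of $x_n$ that contains $p_iN$ converge to $F$ after rescaling. For large $n$ they end before $\min(x_n,\lfloor q_iN\rfloor)$. By \eqref{eq:restrict}, they are overlapping faces of that point, so they coincide. For $k>1$ use induction, applying the case $k=1$ to the mark of the parent of $F$, which is regular.
\end{proof}

\subsection{Convergence of distances}

For $x\ge0$, we now write $x_n=\lfloor xN\rfloor$ and $h_x^n(z)=\Gamma_{x_n}(zN)/\sqrt N$.

\begin{prop}\label{pro:profile}
Fix $x>0$. Almost surely, $D_{x,k}$ converges uniformly as $k\to\infty$ to a finite, continuous, non-decreasing function $h_x$. Moreover $\|h_x^n-h_x\|\to0$ in probability.
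\end{prop}

\begin{proof}
Let $D_k^n(z)=D_{x_n,k}(zN)/\sqrt N$, computed for the walk, and let $J_k=\sqrt{\pi/2}\,\max_{F\in\cF_k(x)}|F|^{1/2}$. We first show that, for fixed $k$, the function $D_{x,k}$ is finite and
\begin{equation}\label{eq:fixedk}
\|D_k^n-D_{x,k}\|\le J_k+o_\bP(1).
\end{equation}
The variables $Y_n=\sum_{F\in\cF_k(x_n)}(|F|/N)^{1/4}$ are tight, by \eqref{eq:moments} and \eqref{eq:contiguity}. By Lemma~\ref{lem:coupling},
\[Y:=\sum_{F\in\cF_k(x)}|F|^{1/4}\le\liminf_nY_n<\infty\qquad\text{almost surely,}\]
and so $D_{x,k}$ is finite. The faces of generation $k$ and the gaps of the earlier generations have disjoint interiors and total length $x$. Given $\delta>0$, choose finitely many of them, of total length more than $x-\delta$. By Lemma~\ref{lem:coupling}, their discrete counterparts eventually have total length more than $x_n-\delta N$. In both models, the other faces of generation $k$ then have rescaled length at most $\delta$. They contribute at most $\sqrt{\pi/2}\,\delta^{1/4}(Y+Y_n)$ to the left side of \eqref{eq:fixedk}. The chosen faces give finitely many jumps, whose sizes converge and whose positions converge to distinct limits. They contribute at most $J_k+o(1)$. Letting $\delta\to0$ proves \eqref{eq:fixedk}.

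By \eqref{eq:halving}, $\bE[J_k^2]\le\pi2^{-k}x$. Proposition~\ref{pro:sqrt}, Markov's inequality and \eqref{eq:contiguity} control $\|h_x^n-D_k^n\|$. Together with \eqref{eq:fixedk}, they give
\begin{equation}\label{eq:cauchy}
\limsup_{n\to\infty}\bP\big(\|h_x^n-D_{x,k}\|>2^{-k/4}\big)\le C_x2^{-k/8}.
\end{equation}
Hence $\bP(\|D_{x,k+1}-D_{x,k}\|>2^{1-k/4})\le2C_x2^{-k/8}$. By the Borel--Cantelli lemma, $D_{x,k}$ converges uniformly. The limit is continuous because the jumps of $D_{x,k}$ are at most $J_k\to0$. The last assertion follows from \eqref{eq:cauchy}.
\end{proof}

\begin{cor}\label{cor:metric}
For fixed $x>0$, almost surely $H=h_x$ on $\arc x$. Almost surely, $d$ is a pseudo-metric on $\{H<\infty\}$, and $\sL\cup\{0\}$ is a dense subset of this space.
\end{cor}

\begin{proof}
For $F=[a,b]\in\cF(x)$, the sums that define $L(F)$ are the differences $D_{x,k}(b)-D_{x,k}(a)$. So they converge, to $h_x(b)-h_x(a)$. If $z\in\arc x$, the faces of $z$ belong to $\cF(x)$ by Lemma~\ref{lem:restriction}. As $h_x$ is continuous and $h_x(0)=0$, the sum $H(z)$ telescopes to $h_x(z)$.

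Every $t\in\sL$ lies in $\cV_q$ for some rational $q$, so $H$ is finite and non-decreasing on $\arc t\subseteq\arc q$. For arbitrary $x$, each point of $\arc x\setminus\{0,x\}$ lies in $\arc t$ for some $t\in\cV_x\cap\sL$. By \eqref{eq:Hsup}, $H$ is therefore non-decreasing on every $\arc x$, and so $d\ge0$.

Given $x,y,z$, suppose by symmetry that $x\wedge z\le y\wedge z$. Lemma~\ref{lem:restriction} gives $x\wedge z\in\arc{y\wedge z}\subseteq\arc y$, so $x\wedge z\le x\wedge y$. Thus $H(x\wedge z)+H(y\wedge z)\le H(x\wedge y)+H(z)$, which is the triangle inequality. Density follows from \eqref{eq:Hsup}, since $d(t,x)=H(x)-H(t)$ for $t\in\cV_x$.
\end{proof}

\begin{cor}\label{cor:distances}
For fixed $x,y\ge0$, we have $d_n(x_n,y_n)/\sqrt N\to d(x,y)$ in probability. For each $i$, the same holds with $(x_n,x)$ replaced by $(t_n,t)=(\max F_i^n,\max F_i)$.
\end{cor}

\begin{proof}
Let $z=x\wedge y$. We claim that $(x_n\wedge y_n)/N\to z$ almost surely. Every face $F$ of $z$ belongs to $\cF(x)\cap\cF(y)$. By Lemma~\ref{lem:coupling}, $\max F^n$ is eventually a common ancestor of $x_n$ and $y_n$. So the lower limit is at least $z$. On the other hand, every gap of $\cF(x)$ or $\cF(y)$ is a limit of rescaled gaps of $\cF(x_n)$ or $\cF(y_n)$, which do not contain $x_n\wedge y_n$. So every limit point lies in $\arc x\cap\arc y$, and is at most $z$.

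An ancestor $v$ of $x_n$ has depth $\sqrt N\,h_x^n(v/N)$. By Proposition~\ref{pro:profile} and Corollary~\ref{cor:metric}, the rescaled depths of $x_n$, $y_n$ and $x_n\wedge y_n$ converge in probability to $H(x)$, $H(y)$ and $H(z)$. This proves the first assertion. For the second, take $x=q_i$. Then $t_n$ is an ancestor of $x_n$, and $t_n/N\to t\in\arc x$. Moreover $t_n\wedge y_n=\min(t_n,x_n\wedge y_n)$ and $t\wedge y=\min(t,x\wedge y)$, so the same argument applies.
\end{proof}

\subsection{Compactness and the mass measure: Proof of Theorem~\ref{thm:main}}

By Fubini's theorem, Corollary~\ref{cor:distances} also applies to the independent points $\zeta_i$.

\medskip
\noindent\textbf{Compactness.} Put
\[\eta_{n,r}=N^{-1/2}\max_v\min_{i\le r}d_n(v,\zeta_i^n),\qquad \eta_r=\sup_{t\in\sL}\min_{i\le r}d(t,\zeta_i).\]
By Propositions~\ref{pro:cover} and~\ref{pro:height}, $\eta_{n,r}$ is negligible. Corollary~\ref{cor:distances}, applied to finitely many points of $\sL$ at a time, gives $\bP(\eta_r>\epsilon)\le\liminf_n\bP(\eta_{n,r}>\epsilon)$. So the non-increasing sequence $\eta_r$ tends to $0$ almost surely. In particular $H$ is bounded on $\sL$, and hence on $\R_+$ by \eqref{eq:Hsup}. By Corollary~\ref{cor:metric}, $d$ is a pseudo-metric on all of $\R_+$, and every point of $\sM$ is within $\eta_r$ of $\{\zeta_0,\dots,\zeta_r\}$. Thus $\sM$ is compact.

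\medskip
\noindent\textbf{The mass measure.} Map $M_n$ and $\sM$ to $(\R^{r+1},\|\cdot\|)$ by
\[\phi_r^n(v)=\big(d_n(v,\zeta_i^n)/\sqrt N\big)_{0\le i\le r},\qquad \phi_r(x)=\big(d(x,\zeta_i)\big)_{0\le i\le r}.\]
Fix $r$ and a Lipschitz function $f:\R^{r+1}\to[0,1]$. Let $a_n(k)$ be the average of $f\circ\phi_r^n$ over the vertices $v<k$, and let $a(t)=\int f\circ\phi_r\,d\nu_t$.

Replacing each vertex by its nearest ancestor in $[0,TN]$ changes $f\circ\phi_r^n$ by $O(\Delta_{n,T})$. On the event $\max_{i\le r}\zeta_i\le T$, the resulting function satisfies the hypotheses of Proposition~\ref{pro:mass}. Taking $T$ large and using Proposition~\ref{pro:height}, we find that $\max_{RN\le k\le n}|a_n(k)-a_n(n)|$ is negligible. For fixed $t$, Corollary~\ref{cor:distances} and dominated convergence give $a_n(\lceil tN\rceil)\to a(t)$ in probability. As $a$ is continuous, it follows that $\sup_{s,t\ge R}|a(s)-a(t)|\to0$ as $R\to\infty$, in probability and hence, by monotonicity, almost surely. So $a(\infty)=\lim_ta(t)$ exists almost surely, and $a_n(n)\to a(\infty)$ in probability.

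Apply this, for every $r$, to a countable convergence-determining family of functions $f$. Almost surely, any two limit points of $(\nu_t)$ have the same image under every $\phi_r$. The maps $\phi_r$ together embed the compact space $\sM$ in $\R^{\mathbb N}$, so the limit points coincide. Hence $\nu_t$ converges to a probability measure $\mu$. Furthermore, the image of $n^{-1}\mu_n$ under $\phi_r^n$ converges in probability to the image of $\mu$ under $\phi_r$.

\medskip
\noindent\textbf{Convergence.} The maps $\phi_r^n$ and $\phi_r$ distort the (rescaled) distances by at most $2\eta_{n,r}$ and $2\eta_r$. So the two pointed measured spaces are within GHP distance $O(\eta_{n,r})$ and $O(\eta_r)$ of their images. These images lie in the same space $\R^{r+1}$, and their measures are at Prokhorov distance $o_\bP(1)$. Also $\phi_r^n(\zeta_i^n)\to\phi_r(\zeta_i)$ in probability for each $i\le r$, and the case $i=0$ concerns the roots. So the images are at Hausdorff distance at most $\eta_{n,r}+\eta_r+o_\bP(1)$. Altogether,
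\[d_{\mathrm{GHP}}\big((M_n,n^{-1/3}d_n,n^{-1}\mu_n,\rho_n),\,\CMT(X,\bU)\big)\le C(\eta_{n,r}+\eta_r)+o_\bP(1)\]
for an absolute constant $C$. Letting $n\to\infty$ and then $r\to\infty$ completes the proof.\qed

\end{document}
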